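\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Ct}{\mathcal{C}_t}

\begin{document}

\title{The Energy of Decoding Near Capacity:\\ Tight Bounds for Pin-Limited Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that a decoder which receives its input through a limited
number of pins must spend energy per bit that is polynomial in the
reciprocal of the gap to capacity. Earlier bounds valid for all codes were
logarithmic. Consider a code of length $n$, gap $\delta$ and block error
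probability $p$, and let $B=\delta^{-2}\ln(n\delta^2/p)$. On a class of
channels that includes the erasure, binary symmetric and finite-input
Gaussian channels, every decoder must either hold $\Omega(B)$ bits near its
input pins or send $\Omega(n)$ bits away from them. With $j$ pins, the
energy per bit is therefore $\Omega(B/j)$ in Thompson's VLSI model, and
$\Omega(\sqrt{B/j})$ when only the movement of information is charged. For
the binary erasure channel, codes and circuits are constructed that meet
these bounds to within constant factors. Apart from logarithmic factors in
the range of $j$, they do so for up to $\delta^{-3/2}$ pins in the first
model and $\delta^{-1}$ pins in the second. In particular, the least energy
per bit of a serial decoder is $\Theta(\delta^{-2}\ln(n\delta^2/p))$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{hannon's} theorem \cite{Shannon} allows transmitter energy
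to be saved by coding closer to capacity. The saving is paid for at the
receiver. To decide how close to capacity a system should operate, one needs
to know how the energy of the best possible decoder grows as the gap
$\delta$ between capacity and rate shrinks.

Lower bounds for decoding circuits go back to El Gamal \emph{et al.}
\cite{ElGamal}. Grover \emph{et al.} \cite{GGS} related energy to block
error probability in Thompson's VLSI model \cite{Thompson}, and Grover
\cite{Friction} did so in the information-friction model, which charges only
for moving bits. Blake and Kschischang \cite{BK} proved that the energy per
bit at block length $n$ is $\Omega(\sqrt{\log n})$ for fully parallel
decoders, $\Omega(\log n)$ for serial decoders, and $\Omega(\log^{1/5}n)$
for output-regular decoders with any number of pins. They deduced the same
bounds with $1/\delta$ in place of $n$, and later included the dependence on
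error probability \cite{BK2}. Blake \cite{Blake} recently matched the fully
parallel bounds up to polylogarithmic factors, at a fixed rate on a suitable
binary symmetric channel. Sahai and Grover \cite{SahaiGrover} showed that a
message-passing decoder must consult about $\delta^{-2}$ symbols for each
bit, which forces a logarithmic number of iterations. Polynomial energy
bounds are known for particular decoders, such as directly implemented LDPC
decoders \cite{BKLDPC}. To our knowledge, the energy bounds in these models
that hold for \emph{all} codes grow only logarithmically in $1/\delta$ at a
fixed error probability.

We determine the true dependence on $\delta$ for serial decoders, and for a
wide range of partly parallel ones. For block error probability $p$, put
\begin{equation}\label{eq:B}
\Lambda=\ln\frac{n\delta^2}{p},\qquad B=\frac{\Lambda}{\delta^2}.
\end{equation}
On the binary erasure channel, the least energy per bit of a decoder with
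$j$ pins is
\[
\Theta(B/j)\ \text{ in Thompson's model},\qquad
\Theta\bigl(\sqrt{B/j}\bigr)\ \text{ in the friction model},
\]
for $j$ up to about $\delta^{-3/2}$ and $\delta^{-1}$, respectively. The
lower bounds hold for every code, every decoding algorithm and every fixed
input/output schedule, on a large class of channels. They do not follow from
the fact that $n$ must be of order at least $\delta^{-2}$, since a serial
decoder never has to hold a whole block. We do not settle the case of
unlimited pins.

Sections~\ref{sec:model} and \ref{sec:channel} define the circuits and the
channels, and Section~\ref{sec:lemmas} collects the lemmas we need.
Section~\ref{sec:key} proves the main lower bound, which concerns storage
and data movement and involves no geometry. Section~\ref{sec:serial} turns
it into energy bounds, whose consequences are drawn in
Section~\ref{sec:consequences}. The matching codes are given in
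Section~\ref{sec:upper}, and their circuits in the Appendix.

\emph{Notation:} Information is measured in bits, and $\log$ has base $2$.
We write $x_1^k$ for $x_1,\ldots,x_k$ and $x^+$ for $\max(x,0)$. Constants
hidden by $O$, $\Omega$ and $\Theta$ may depend on the channel, but not on
$n$, $\delta$, $p$ or $j$.

\section{VLSI Model}\label{sec:model}

\subsection{Description of Model}

We use the serial form of Thompson's model from \cite{BK}, with the
technology constants set to one.

\begin{itemize}
\item A circuit is drawn on the square grid. Nodes sit at grid points and
are joined by wires, which follow grid edges and may cross. An edge carries
at most one wire.
\item In a clock cycle a wire carries one bit in each direction. The bits
sent by a node are a fixed, possibly random, function of the bits it
received in the previous cycle. The initial state is fixed.
\item Some nodes are input or output pins. Each channel symbol is presented
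once, to a prescribed input pin in a prescribed cycle, and that pin may use
it as a further argument. Each estimated message bit appears at a prescribed
output pin in a prescribed cycle. A \emph{$j$-pin circuit} has at most $j$
pins of each kind.
\item If the circuit occupies $A$ grid points and runs for $\tau$ cycles,
its \emph{energy} is $E=A\tau$.
\end{itemize}

\subsection{Discussion of Model}

The measure $E$ charges for idle hardware. To show that our conclusions do
not rest on this, we also use a measure in which storage is free. For each
directed grid edge $e$, let $Z_e$ be the sequence of all bits that cross it
during the computation. The \emph{friction} of the circuit is
\[
F=\sum_e H(Z_e).
\]
An edge used in only $u$ prescribed cycles contributes at most $u$. Thus $F$
is at most the total distance travelled by all bits, which is the cost
proposed in \cite{Friction}.

The parameter $j$ limits the number of symbols received per cycle. A fully
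parallel decoder together with the buffer that collects its input from $j$
lines is itself a circuit with $j$ input pins.

\section{Channel Model}\label{sec:channel}

The channel $W$ is memoryless, with a finite input alphabet and capacity
$C>0$. Let $W_x$ be the output law for input $x$. Let $q$ be the
capacity-achieving output law, so that $D(W_x\|q)\le C$ for all $x$
\cite{Gallager}. We call $W$ \emph{noisy} if $\log(dW_x/dq)$ has finite
variance under each $W_x$, and there are a probability law $\nu$ and a
number $\omega>0$ with
\begin{equation}\label{eq:noisy}
W_x\ge\omega\nu\quad\text{for all }x.
\end{equation}
The binary erasure channel with erasure probability $\epsilon\in(0,1)$ is
noisy, with $\nu$ concentrated on the erasure symbol. So are the binary
symmetric channel and the Gaussian channel with any finite constellation.

A message $M$ of $k$ fair bits is mapped to a codeword $X_1^n$, and the
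decoder receives $Y_1^n$.

\begin{defn}
Let $0<p\le\frac12$ and $n\ge\delta^{-2}$. An \emph{$(n,\delta,p)$-scheme}
is a code of length $n$ with $k\ge n(C-\delta)$, together with a decoder
whose block error probability is at most $p$. We define $\Lambda$ and $B$ by
(\ref{eq:B}), so that $\Lambda\ge\ln2$.
\end{defn}

The condition $n\ge\delta^{-2}$ is natural. For fixed $p<\frac12$, a length
of this order is necessary on any discrete channel of positive dispersion
\cite{PPV}. For small $\delta$ we have $k=\Theta(n)$, so we refer to $E/n$
and $F/n$ as costs per bit.

\section{Definitions and Main Lemmas}\label{sec:lemmas}

\subsection{Local Memory and Exported Information}

A decoder works in steps. In each step it reads a prescribed set of new
channel symbols and estimates a prescribed set of message bits. We write
$\Xi$ for all of its internal randomness.

\begin{defn}
Let $Z$ be a discrete random variable. A decoder has \emph{local memory $S$
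and export $Z$} if it reads at most $S$ symbols per step and its state
before each step $u$ is determined by $(\Xi,\sigma_u,Z_u)$. Here $\sigma_u$
is a string of $S$ bits, $Z_u$ is a function of $Z$, and both are determined
by $\Xi$ and the symbols read before step $u$.
\end{defn}

For example, $\sigma_u$ may be the content of a cache, and $Z$ the record of
everything ever sent from the cache to an unlimited external computer.

\begin{lem}\label{lem:region}
Let $\mathcal R$ be a set of grid points containing all input pins of a
decoding circuit. Then the circuit has local memory $4|\mathcal R|$ and
export $Z=(Z_e: e\text{ leaves }\mathcal R)$.
\end{lem}
\begin{IEEEproof}
Let $\sigma_u$ consist of the bits last received by the nodes in
$\mathcal R$, and let $Z_u$ be the part of $Z$ sent before cycle $u$. There
are no input pins outside $\mathcal R$. By induction on time, the bits
received by the outside nodes are therefore determined by $\Xi$ and $Z_u$.
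\end{IEEEproof}

\subsection{A Slightly Worse Channel}

For $0<\eta\le\frac12$, form $\tY_i$ from $Y_i$ by replacing it,
independently with probability $\eta$, by a sample from $\nu$. The resulting
channel is $\tW_x=(1-\eta)W_x+\eta\nu$. Put $\tilde q=(1-\eta)q+\eta\nu$.

\begin{lem}\label{lem:worse}
For a noisy channel there is a constant $\kappa$, independent of $\eta$,
with the following properties.
\begin{enumerate}
\item[(a)] If an event has probability $\pi$ when a given word of length at
most $m$ is sent over $W$, then it has probability at most
$\sqrt{\pi e^{\kappa\eta^2m}}$ when the word is sent over $\tW$.
\item[(b)] Under $\tW_x$, the variable $\log(d\tW_x/d\tilde q)$ has mean at
most $(1-\eta)C$ and variance at most $\kappa$.
\item[(c)] There is a kernel $R^0$ such that
$D\bigl(P_{Y|X=x,\tY=y}\,\|\,R^0(\cdot|y)\bigr)\le\kappa\eta$ for all
symbols $x$ and $y$.
\item[(d)] For every $m$ and every distribution of $X_1^m$,
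\[
I(X_1^m;Y_1^m\mid\tY_1^m)\le\kappa\eta\, I(X_1^m;Y_1^m).
\]
\end{enumerate}
\end{lem}
\begin{IEEEproof}
(a) By (\ref{eq:noisy}), $\int(d\tW_x/dW_x)^2\,dW_x\le1+\eta^2/\omega$.
Multiply over the coordinates and apply the Cauchy--Schwarz inequality.

(b) The bound on the mean is convexity of divergence. The ratio
$r=d\tW_x/d\tilde q$ is at most $\max(1,dW_x/dq)$, and
$\tW_x\le(1+1/\omega)W_x$. Hence the positive part of $\log r$ has bounded
second moment. So does the negative part, since $r\log^2r$ is bounded on
$(0,1]$.

(c) Given $X=x$ and $\tY=y$, a replacement occurred with probability
$\theta=\eta\,(d\nu/d\tW_x)(y)\le\eta/\omega$. Thus $Y$ is $y$ with
probability $1-\theta$, and is otherwise a sample from $W_x$. Let $R^0$
return $y$ with probability $1-\eta$, and otherwise a sample from $q$. The
divergence is at most
\[
(1-\theta)\log\frac{1-\theta}{1-\eta}+\theta\log\frac\theta\eta+\theta C
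\le\log\frac1{1-\eta}+\frac\eta\omega\Bigl(\log\frac1\omega+C\Bigr).
\]

(d) First let $m=1$, and identify all laws with their densities relative to
a common measure. Up to the base of the logarithm, $I(X;Y)$ is the average
over $x$ of $\int\psi(W_x,P_Y)$, where
\[
\psi(a,b)=a\ln\frac ab-a+b=\int_b^a\frac{a-s}{s}\,ds\ge0 .
\]
Passing to $\tY$ applies the map $s\mapsto(1-\eta)s+\eta\nu$ to $a$ and $b$.
Since $a,b\ge\omega\nu$, this substitution multiplies $\psi$ by at least
$(1-\eta)^2/(1+\eta/\omega)\ge1-3\eta/\omega$. So
$I(X;Y)-I(X;\tY)\le\kappa\eta I(X;Y)$ for every input law.

For general $m$, put $U_i=(Y_1^{i-1},\tY_{i+1}^m)$ and change one coordinate
at a time:
\begin{align*}
I(X_1^m;Y_1^m)-I(X_1^m;\tY_1^m)
&=\sum_i\bigl[I(X_i;Y_i|U_i)-I(X_i;\tY_i|U_i)\bigr]\\
&\le\kappa\eta\sum_iI(X_i;Y_i|U_i)
\le\kappa\eta\sum_iI(X_i;Y_i|Y_1^{i-1}).
\end{align*}
The last step holds because $U_i\to X_i\to Y_i$ is a Markov chain. The left
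side equals $I(X_1^m;Y_1^m|\tY_1^m)$, and the last sum equals
$I(X_1^m;Y_1^m)$.
\end{IEEEproof}

From now on we fix
\[
\eta=a\delta,\qquad a=2\bigl(2+\sqrt{8\kappa}\bigr)/C,
\]
and take $\delta\le\frac1{10}$ small enough that $\eta\le\frac12$. Since
$n\ge\delta^{-2}$,
\begin{equation}\label{eq:slack}
\delta n+\sqrt{8\kappa n}+10\le\tfrac12\eta Cn .
\end{equation}
Let $U=\sum_{i=1}^n\log(d\tW_{X_i}/d\tilde q)(\tY_i)$. By
Lemma~\ref{lem:worse}(b) and Chebyshev's inequality, applied for each
codeword,
\begin{equation}\label{eq:U}
P\bigl(U>n(1-\eta)C+\sqrt{8\kappa n}\bigr)\le\tfrac18 .
\end{equation}

\subsection{Bounds from a Change of Measure}

The next lemma is the usual step in a hypothesis-testing converse
\cite{PPV}.

\begin{lem}\label{lem:change}
Suppose that $P(\mathcal S)\ge\frac12$ and $Q(\mathcal S)=2^{-k}$ for some
event $\mathcal S$. If $\log(dP/dQ)\le t$ with $P$-probability at least
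$\frac34$, then $k\le t+2$.
\end{lem}
\begin{IEEEproof}
The two events meet in a set of $P$-probability at least $\frac14$. Its
$Q$-probability is at least $2^{-t-2}$.
\end{IEEEproof}

\begin{lem}\label{lem:length}
Every $(n,\delta,p)$-scheme has $B\le K_0n$, where $K_0=\kappa a^2+3$.
\end{lem}
\begin{IEEEproof}
Suppose that $pe^{\kappa\eta^2n}\le\frac14$. By Lemma~\ref{lem:worse}(a) and
Jensen's inequality, the decoder is then correct on input $\tY_1^n$ with
probability at least $\frac12$. On an input drawn from $\tilde q^{\,n}$
independently of $M$, it is correct with probability $2^{-k}$.
Lemma~\ref{lem:change} and (\ref{eq:U}) give
$k\le n(1-\eta)C+\sqrt{8\kappa n}+2$. Together with $k\ge n(C-\delta)$, this
contradicts (\ref{eq:slack}). Hence $\ln(1/p)\le\kappa a^2n\delta^2+\ln4$,
and so $\Lambda\le K_0n\delta^2$.
\end{IEEEproof}

\section{Key Result: A Decoder Near Capacity Must Store or Move Its Data}
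\label{sec:key}

\begin{thm}\label{thm:key}
For every noisy channel there are constants $c,\delta_0>0$ with the
following property. If $\delta\le\delta_0$ and the decoder of an
$(n,\delta,p)$-scheme has local memory $S$ and export $Z$, then
\[
\text{either}\quad S>cB\quad\text{or}\quad H(Z)>cn .
\]
\end{thm}

\begin{rem}
As in \cite{BK}, we cut the computation into epochs. There an epoch is short
enough to be erased entirely. Our epochs are much longer, and we only ask
that $W$ be hard to tell from $\tW$ within one of them, as in the local
sphere-packing argument of \cite{SahaiGrover}. We also reveal the earlier
message bits, as in bounds on decoding delay \cite{Sahai}.

The difficulty is that a decoder may survive one bad epoch by drawing on a
reserve, and rebuild the reserve later. We therefore restore the true
symbols $Y$ after each degraded epoch. By Lemma~\ref{lem:worse}(d), this
costs only $O(\eta)$ times the information that the epoch carries
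\emph{beyond} the bits decoded in it. When memory and export are small, that
cost is far less than the capacity lost by degrading the channel.
\end{rem}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:key}]
Let $\beta\le1/(2K_0)$ be a small constant, chosen at the end, and let
$\delta_0$ be sufficiently small in terms of $\beta$. Implied constants in
this proof do not depend on $\beta$. Put $c=\beta^2$, and suppose that
$S\le cB$ and $H(Z)\le cn$.

Put $m=\beta B$. Then $1/\beta\le m\le\beta K_0n\le n$, by the choice of
$\delta_0$ and Lemma~\ref{lem:length}. A step reads at most $m/2$ symbols.
We can thus group the steps greedily into $N\le3n/m$ consecutive epochs,
each of which reads at most $m$ symbols.

Let epoch $t$ read $n_t$ symbols and estimate $k_t$ message bits. In this
proof $X_t$, $Y_t$, $\tY_t$ and $M_t$ denote the corresponding vectors, and
$(\sigma_t,Z_t)$ refers to the start of epoch $t$. Let $\Ct$ be the event
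that all estimates before epoch $t$ are correct, so that
$P(\Ct)\ge\frac12$. Define
\[
G_t=\bigl(\Xi,\,M_1^{t-1},\,\sigma_t,\,Z_t,\,\one_{\Ct}\bigr).
\]
The noise in epoch $t$ is independent of $(M,G_t)$, and the estimate has the
form $\hat M_t=\phi_t(G_t,Y_t)$. The numbers
$\pi_t=P(\Ct,\ \hat M_t\ne M_t)$ sum to at most $p$.

\emph{Step 1: Little is known about $M_t$ in advance.}
Let $L_t=I(M_t;G_t)$. Since $M_t$ is independent of $(\Xi,M_1^{t-1})$ and
$Z_t$ is a function of $Z$, we have
$L_t\le S+1+I(M_t;Z\mid\Xi,M_1^{t-1})$. By the chain rule,
\begin{equation}\label{eq:L}
\sum_tL_t\le N(S+1)+H(Z)\le7\beta n .
\end{equation}

\emph{Step 2: An epoch carries little besides $M_t$.}
For a value $g$ of $G_t$, put
\[
J_t(g)=I(X_t;Y_t\mid M_t,G_t=g),\qquad d_t(g)=k_t-H(M_t\mid G_t=g).
\]
Both are nonnegative, and $\Ex\, d_t(G_t)=L_t$. Fano's inequality gives
\begin{align*}
J_t(g)&=I(M;Y_t\mid G_t=g)-I(M_t;Y_t\mid G_t=g)\\
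&\le n_tC-k_t+d_t(g)+1+k_tP(\hat M_t\ne M_t\mid G_t=g).
\end{align*}
We average this conditionally on $\Ct$ and use $P(\Ct)\ge\frac12$:
\[
\Ex\bigl[\one_{\Ct}J_t(G_t)\bigr]\le\Ex\bigl[J_t(G_t)\mid\Ct\bigr]
\le n_tC-k_t+1+2L_t+2\pi_tk_t .
\]
Since $P(\hat M_t\ne M_t)\le\frac12$, Fano's inequality also gives
$k_t/2-1\le I(M_t;G_t,Y_t)\le L_t+mC$. Therefore
$\sum_t2\pi_tk_t\le2\sum_tL_t+2(mC+1)$. With (\ref{eq:L}) and
$\sum_t(n_tC-k_t)\le\delta n$, we obtain
\begin{equation}\label{eq:J}
\sum_t\Ex\bigl[\one_{\Ct}J_t(G_t)\bigr]
\le\delta n+N+28\beta n+2(mC+1)=O(\beta n).
\end{equation}

\emph{Step 3: Most epochs tolerate the worse channel.}
Let $\tilde M_t=\phi_t(G_t,\tY_t)$. This is the estimate that would result
from the true state and the degraded symbols. Put
$\tilde\pi_t=P(\Ct,\ \tilde M_t\ne M_t)$. We have
$\kappa\eta^2m=\kappa a^2\beta\Lambda\le\Lambda/2$. Applying
Lemma~\ref{lem:worse}(a) given $(M,G_t)$, and then Jensen's inequality,
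yields $\tilde\pi_t\le\sqrt{\pi_te^{\Lambda/2}}$. As
$mp/n=\beta\Lambda e^{-\Lambda}$, it follows that
\begin{equation}\label{eq:pi}
m\sum_t\tilde\pi_t\le m\sqrt{Npe^{\Lambda/2}}
\le n\sqrt{3\beta\Lambda e^{-\Lambda/2}}\le n\sqrt{3\beta}.
\end{equation}

\emph{Step 4: The true symbols can be restored cheaply.}
Define a kernel $R_t(\cdot\mid g,y)$ as the equal mixture of two laws for
$Y_t$. The first is the conditional law of $Y_t$ given $G_t=g$, $\tY_t=y$
and $M_t=\phi_t(g,y)$, chosen arbitrarily where it is undefined. The second
applies $R^0$ to each coordinate of $y$. Put
\[
V=\sum_tV_t,\qquad
V_t=\one_{\Ct}\log\frac{dP_{Y_t|X_t,\tY_t}}{dR_t(\cdot\mid G_t,\tY_t)}(Y_t).
\]
On $\Ct$, the mean of $V_t$ given $(M,G_t,\tY_t)$ is a divergence from the
mixture. It exceeds the divergence from either component by at most one bit.
We use the first component when $\tilde M_t=M_t$, and the second otherwise.
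Given $G_t=g$, the first case contributes at most
$I(X_t;Y_t\mid\tY_t,M_t,G_t=g)$, because divergences are nonnegative. Parts
(c) and (d) of Lemma~\ref{lem:worse} now give
\[
\Ex V_t\le1+\kappa\eta\,\Ex\bigl[\one_{\Ct}J_t(G_t)\bigr]
+\kappa\eta m\tilde\pi_t .
\]
Moreover $N\le3n\delta^2/(\beta\Lambda)\le\beta\eta n$ when $\delta_0$ is
small. By (\ref{eq:J}) and (\ref{eq:pi}),
\begin{equation}\label{eq:V}
\Ex V=O\bigl(\sqrt\beta\,\eta n\bigr).
\end{equation}

\emph{Step 5: Comparison with pure noise.}
The true law $P$ can be generated epoch by epoch, by drawing $\tY_t$ from
$\tW$ and then $Y_t$ from $P_{Y_t|X_t,\tY_t}$. Define a law $Q$ in the same
way, with two changes. The coordinates of $\tY_t$ are drawn independently
from $\tilde q$. If $\Ct$ holds, then $Y_t$ is drawn from
$R_t(\cdot\mid G_t,\tY_t)$. Under both laws the decoder is run on
$Y_1,Y_2,\ldots$. By construction,
\[
\log(dP/dQ)=U+V .
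\]
Under $Q$, as long as $\Ct$ holds, the first $t$ epochs are generated with
no use of the message beyond $M_1^{t-1}$. Hence
$Q(\mathcal C_{t+1}\mid\Ct)=2^{-k_t}$, and the whole message is decoded
correctly with $Q$-probability $2^{-k}$.

Under $P$, each factor $2^{-V_t}$ has conditional mean at most one given the
message and the past. So $\Ex(-V)^+\le\Ex2^{-V}\le1$, and Markov's
inequality gives $P(V>8\,\Ex V+8)\le\frac18$. Combining this with
(\ref{eq:U}) and Lemma~\ref{lem:change}, we find
\[
n(C-\delta)\le k\le n(1-\eta)C+\sqrt{8\kappa n}+8\,\Ex V+10 .
\]
By (\ref{eq:slack}), $\Ex V\ge\eta Cn/16$. This contradicts (\ref{eq:V})
when $\beta$ is small enough.
\end{IEEEproof}

\section{Serial and Partly Parallel Computation}\label{sec:serial}

In this section the channel is noisy, $\delta\le\delta_0$, and $c$ is the
constant of Theorem~\ref{thm:key}.

\begin{thm}\label{thm:thompson}
Every decoding circuit of an $(n,\delta,p)$-scheme has area $A>cB/4$. If it
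has at most $j$ output pins, then
\[
\frac En=\Omega\left(\frac{\ln(n\delta^2/p)}{j\,\delta^2}\right).
\]
\end{thm}
\begin{IEEEproof}
Apply Lemma~\ref{lem:region} to the set of all occupied grid points. The
export is empty, so $4A>cB$. Producing $k$ outputs takes $\tau\ge k/j$
cycles.
\end{IEEEproof}

\begin{thm}\label{thm:friction}
If a decoding circuit of an $(n,\delta,p)$-scheme has at most $j\le cB/4$
input pins, then
\[
\frac Fn=\Omega\left(\frac1\delta\sqrt{\frac{\ln(n\delta^2/p)}{j}}\right).
\]
\end{thm}
\begin{IEEEproof}
For an integer $\rho\ge0$, let $\mathcal R_\rho$ be the set of grid points
within $\ell_\infty$-distance $\rho$ of an input pin. We have
$4|\mathcal R_\rho|\le4j(2\rho+1)^2$, which is at most $cB$ for
$\Omega(\sqrt{B/j})$ values of $\rho$. For each of these,
Lemma~\ref{lem:region} and Theorem~\ref{thm:key} show that the edges leaving
$\mathcal R_\rho$ satisfy $\sum_eH(Z_e)>cn$. Such an edge goes from distance
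$\rho$ to distance $\rho+1$, so no edge is counted twice.
\end{IEEEproof}

\begin{rem}
These proofs need no regularity of the output schedule. They also allow any
number of wires to share an edge, provided that each grid point stores
$O(1)$ bits. In three dimensions Theorem~\ref{thm:thompson} is unchanged,
and the bound of Theorem~\ref{thm:friction} becomes $\Omega((B/j)^{1/3})$.
\end{rem}

\section{Consequences}\label{sec:consequences}

We combine these bounds with Theorem~\ref{thm:upper} of the next section,
which supplies the constants $K$ and $\gamma$. Let $E^*$ and $F^*$ be the
least energy and friction per bit among all $(n,\delta,p)$-schemes with a
$j$-pin decoder.

\begin{cor}\label{cor:law}
On a binary erasure channel, let $\delta$ be sufficiently small and let
$n\ge KB$. Then
\begin{align*}
E^*&=\Theta(B/j)&&\text{for }
j\le\max\left\{1,\ \frac{\sqrt B}{\log^\gamma B},\
\frac{\delta^{-3/2}}{\log^\gamma(n/p)}\right\},\\
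F^*&=\Theta\bigl(\sqrt{B/j}\bigr)&&\text{for }
j\le\frac{\delta^{-1}}{\log^{2\gamma}(n/p)} .
\end{align*}
\end{cor}
\begin{IEEEproof}
In these ranges the term $T$ of Theorem~\ref{thm:upper} is $O(B/j)$ and
$O(\sqrt{B/j})$, respectively.
\end{IEEEproof}

By Lemma~\ref{lem:length}, the hypothesis $n\ge KB$ is necessary apart from
the value of $K$.

Consider serial decoders, for which $j$ is constant. At a fixed small gap
and a fixed error probability we get $E^*=\Theta(\log n)$, so the serial
bound of \cite{BK} has exactly the right order in $n$. Its dependence on the
gap, however, is exponentially smaller than the truth. Minimizing over $n$
gives energy $\Theta(\delta^{-2}\ln(1/p))$ per bit, where \cite{BK} gives
$\Omega(\log(1/\delta))$.

The number of pins is often limited by a power of the size of a circuit, as
in Rent's rule \cite{Rent}. Any such limit forces polynomial energy.

\begin{cor}\label{cor:rent}
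Fix $0\le\alpha<1$. On a noisy channel, a decoder of area $A$ with
$O(A^\alpha)$ pins has $E/n=\Omega(B^{1-\alpha})$. On a binary erasure
channel this order is attained if $\alpha<\frac34$, $n\ge KB$, and $n/p$ is
at most a fixed power of $1/\delta$.
\end{cor}
\begin{IEEEproof}
We have $E/k\ge A/j=\Omega(A^{1-\alpha})$ and $A=\Omega(B)$. For the second
claim, use Theorem~\ref{thm:upper} with $j=\lceil B^\alpha\rceil$.
\end{IEEEproof}

A circuit that fills a square and has its pins on the boundary corresponds
to $\alpha=\frac12$. Under the hypotheses of Corollary~\ref{cor:rent}, the
optimal energy per bit of such a circuit is $\Theta(\sqrt\Lambda/\delta)$.

\section{Upper Bound on Energy for the Erasure Channel}\label{sec:upper}

\begin{thm}\label{thm:upper}
For a binary erasure channel there are constants $K$ and $\gamma$ such that
the following holds for all sufficiently small $\delta$. Let $p\le\frac12$,
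$n\ge\max(\delta^{-2},KB)$ and $j\ge1$, and put
\[
T=\min\bigl\{\sqrt B\log^\gamma B,\ \ \delta^{-1/2}\log^\gamma(n/p)\bigr\}.
\]
There is an $(n,\delta,p)$-scheme with a linear code and a $j$-pin decoder
of area $\Theta(B)$ for which
\[
E/n=O(B/j+T),\qquad F/n=O\bigl(\sqrt{B/j}+T\bigr).
\]
If $j=O(\sqrt B)$, the bound on $E$ can be met with all pins on the boundary
of a square of area $O(B)$ that contains the circuit.
\end{thm}

The code is an array. Each row is given slightly too few checks to be
decoded alone, together with a list of further syndrome bits. Reed--Solomon
codes across the rows let lightly erased rows supply these bits to heavily
erased ones. This principle comes from generalized concatenation
\cite{BlokhZyablov}, and is used in irregular product codes \cite{Alipour}
and inter-frame coding \cite{Zeineddine}. Our row code is defined on a tree
\cite{Forney}, so that it can be solved by nested dissection \cite{George}.
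What has to be shown is that such a code can have the optimal length $O(B)$
and be decoded quickly in area proportional to its length.

\subsection{Parameters}

We send $u=\lfloor n/(KB)\rfloor$ words of one code, and decode them one
after another on the same circuit. Put $b_0=n/u\in[KB,2KB)$ and
$\lambda=\lceil\log b_0\rceil$. Let $h$ be a multiple of $\lambda$ with
\begin{equation}\label{eq:h}
\log^{c_1}B\le h\le B^{1/c_1},
\end{equation}
where $c_1$ is a large constant. We choose $K$ first, then $c_1$, and then
take $\delta$ small, so that $B$ is large. A word has $N$ rows of $m$ bits,
where
\[
N=\left\lceil\frac{\delta b_0}{10h}\right\rceil,\qquad
m=\lfloor b_0/N\rfloor,\qquad b=Nm .
\]
The remaining $n-ub$ channel uses are ignored. Since $\delta b_0\ge\sqrt B$,
we have
\begin{equation}\label{eq:sizes}
\frac{\sqrt B}{10h}\le N\le\frac{\delta b_0}{9h},\qquad m=\Theta(h/\delta),
\qquad b>b_0-N .
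\end{equation}

\subsection{The Row Code}

Place the $m$ bits of a row at the leaves of a balanced binary tree. If a
vertex $v$ has $m_v$ leaves below it, put
\[
f_v=\bigl\lfloor(\epsilon m_v-2\sqrt{hm_v})^+\bigr\rfloor .
\]
The function inside the floor is convex and vanishes at zero. Hence
$f_v\ge f_{v'}+f_{v''}$ when $v'$ and $v''$ are the children of $v$.

Each vertex has a binary state vector $s_v$. The state of a leaf is its bit.
At an internal vertex we use two binary matrices to impose checks and to
define the state:
\[
\mathsf A_v(s_{v'},s_{v''})=0,\qquad s_v=\mathsf B_v(s_{v'},s_{v''}).
\]
The matrix $\mathsf A_v$ has $f_v-f_{v'}-f_{v''}=O(\sqrt{hm_v})$ rows. Below
the root, $\mathsf B_v$ has $\lceil3\sqrt{hm_v}\rceil+h+1$ rows. The state
of the root consists of $r=\lceil(3\sqrt{hm}+1)/h\rceil+1$ \emph{layers} of
$h$ bits each. A row of the array has $f$ checks in all, where $f$ is the
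value of $f_v$ at the root.

Put $\ell(e)=(\lceil(e-f)/h\rceil+1)^+$. A row with $e$ erasures is
\emph{good} if $\ell(e)\le r$ and its erased bits are determined by its
unerased bits, its checks and its first $\ell(e)$ layers. Otherwise it is
\emph{bad}. By linearity this depends only on the erasure pattern.

\begin{lem}\label{lem:row}
The matrices can be chosen so that a row is bad with probability at most
$6m2^{-h}$.
\end{lem}
\begin{IEEEproof}
Let $e_v$ count the erasures below $v$. By Hoeffding's inequality,
$|e_v-\epsilon m_v|\le\sqrt{hm_v}$ for all $v$, except with probability
$4me^{-2h}$. Fix such a pattern, and choose all matrices uniformly and
independently.

Let $\mathcal K_v$ be the space of words on the leaves below $v$ that are
supported on the erasures and satisfy all checks at and below $v$. We claim
that $\dim\mathcal K_v=e_v-f_v$ and that $s_v$ is injective on
$\mathcal K_v$. This is clear at a leaf. If it holds for $v'$ and $v''$,
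then $\mathsf A_v$ and $\mathsf B_v$ act as independent uniform linear maps
on $\mathcal K_{v'}\oplus\mathcal K_{v''}$.

A uniform binary matrix whose two dimensions differ by at least $h$ has full
rank except with probability $2^{-h}$. If $f_v=0$, then $\mathsf A_v$ has no
rows. Otherwise $m_v>4h$ and $e_v-f_v\ge\sqrt{hm_v}\ge h$, so $\mathsf A_v$
is onto except with probability $2^{-h}$. This gives the dimension. Since
$e_v-f_v\le3\sqrt{hm_v}+1$, the map $\mathsf B_v$ is then injective on
$\mathcal K_v$ except with probability $2^{-h}$. At the root,
$\ell(e)\le r$ and $e-f\le(\ell(e)-1)h$, so the same argument applies to the
first $\ell(e)$ layers alone.

There are fewer than $m$ internal vertices. The probability of a bad row,
averaged over the matrices, is thus at most $4me^{-2h}+2m2^{-h}$.
\end{IEEEproof}

\subsection{The Column Codes}

Let $e_1,\ldots,e_N$ be the numbers of erasures in the rows. A uniform bound
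on their empirical distribution would lose a logarithmic factor in the
length, so we use a weighted one. It is proved in Appendix~\ref{app:counts}.

\begin{lem}\label{lem:counts}
There is a function $\Delta\ge0$ with
$\int_{\mathbb R}\Delta=O(\sqrt{b\Lambda})$ such that, with probability at
least $1-e^{-\Lambda}$,
\[
\#\{i:e_i>y\}\le NP(e_1>y)+\Delta(y)\quad\text{for all real }y .
\]
\end{lem}

Let $\rho(y)$ be the infimum of the right side over all arguments at most
$y$. Then $\rho$ is nonincreasing, and on the same event it also bounds the
left side. Put
\[
y_l=f+(l-2)h,\qquad\rho_*=\lfloor4\Lambda/h\rfloor,\qquad
\rho_l=\min\{N,\lfloor\rho(y_l)\rfloor+\rho_*\}.
\]
For $l\ge1$, we have $\ell(e)\ge l$ exactly when $e>y_l$.

Cut every layer into symbols of $\mathbb F_{2^\lambda}$. The $N$ symbols in
the same position of the different rows form a \emph{column}. We require
each column of layer $l$ to lie in a Reed--Solomon code with $\rho_l$
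checks. Finally, cut the $m$ bits of each row into $\lceil m/\lambda\rceil$
symbols, padding with zeros. We require each of these \emph{final columns}
to lie in a Reed--Solomon code with $\rho_*$ checks. All constraints are
linear over $\mathbb F_2$, and the message is placed on an information set.

\subsection{Rate and Error Probability}

Since $\rho$ is nonincreasing,
\[
h\sum_{l=1}^r\rho(y_l)\le\int_{f-2h}^\infty\rho(y)\,dy
\le N\,\Ex(e_1-f+2h)^++O(\sqrt{b\Lambda}).
\]
Hoeffding's inequality gives $\Ex(f-e_1)^+\le me^{-8h}\le1$, so the
expectation above is at most $\epsilon m-f+2h+1$. The terms $\rho_*$ account
for at most $\rho_*(rh+m+\lambda)=O(\Lambda/\delta)$ binary checks. Adding
the $Nf$ row checks and using (\ref{eq:sizes}), we see that a word carries
at least
\[
(1-\epsilon)b_0-3hN-O\bigl(\sqrt{b\Lambda}+\Lambda/\delta\bigr)
\ge\Bigl(1-\epsilon-\frac\delta3-O\bigl(\delta/\sqrt K\bigr)\Bigr)b_0
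\]
message bits. The implied constants here do not depend on $K$. For large $K$
we therefore have $k\ge n(C-\delta)$.

Decoding takes $r$ rounds. Before round $l$, the first $l-1$ layers of all
rows are known. Every good row with $\ell(e_i)<l$ computes its layer $l$,
and the column codes recover that layer for the other rows. After round $r$
all good rows are determined, and the final columns recover the bad rows.

This succeeds if the event of Lemma~\ref{lem:counts} holds and at most
$\rho_*$ rows are bad. Rows are bad independently, and $6b\le2^{h/2}$. By
Lemma~\ref{lem:row}, more than $\rho_*$ rows are bad with probability at
most
\[
(6b2^{-h})^{\rho_*+1}\le2^{-2\Lambda}\le e^{-\Lambda}.
\]
The probability that any of the $u$ words fails is at most
$2ue^{-\Lambda}\le2p/(K\Lambda)\le p$.

\subsection{The Circuit}

The following lemma is proved in Appendix~\ref{app:circuit}.

\begin{lem}\label{lem:circuit}
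One word can be decoded in place by a circuit in a square of side
$O(\sqrt b)$. It takes $h^{O(1)}\sqrt B$ cycles, and only
$h^{O(1)}\sqrt{\Lambda/\delta}$ cycles if $\rho_*=0$.
\end{lem}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
The least $h$ allowed by (\ref{eq:h}) gives decoding time
$\sqrt B\log^{O(1)}B$. If $5\Lambda>B^{1/c_1}$, this is already
$\log^{O(1)}(n/p)$. Otherwise we may also take the least allowed $h$ that
exceeds $4\Lambda$. Then $\rho_*=0$, and the time is
$\delta^{-1/2}\log^{O(1)}(n/p)$. So a word can be decoded in $O(T)$ cycles,
at a cost of $O(bT)$ in either measure.

For input and output, superimpose a square array of $O(b)$ registers that
includes one next to the cell holding each code symbol. Divide this array
into at most $j$ square tiles of side $s=O(1+\sqrt{b/j})$, and give each
tile one input pin and one output pin. To fill a tile, repeatedly shift $s$
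symbols into its first line and then move all lines forward by one place.
Unused registers receive dummy symbols. This takes $O(s^2)$ cycles and
$O(s^3)$ register updates. The decoded word leaves in the same way, so every
message bit passes a fixed pin at a fixed time.

The energy per word is thus $O(b(b/j+T))$. During input and output the rest
of the circuit is held idle, and control signals do not depend on the data.
These stages therefore add $O(bs)$ to the friction of a word. Summing over
the $u$ words gives both bounds. For pins on the boundary, use horizontal
strips in place of square tiles.
\end{IEEEproof}

\section{Conclusion}

A decoder at gap $\delta$ must pass a constant fraction of its data through
a memory of order $\delta^{-2}\ln(n\delta^2/p)$ bits. When pins are limited,
this forces energy per bit that is polynomial in $1/\delta$, whether one
charges for holding information or only for moving it. On the erasure
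channel, in the ranges of Corollary~\ref{cor:law}, the rest of the decoding
work costs no more than a constant multiple of this.

Three questions remain. Our lower bounds become trivial at about $B$ pins,
so they do not decide whether a fully parallel decoder, whose inputs are
delivered to its interior for free, also needs polynomial energy in
Thompson's model. For such decoders Theorem~\ref{thm:upper} gives the upper
bound $\delta^{-1/2}\log^{O(1)}(n/p)$. Our matching circuits are for the
erasure channel only, although the lower bounds hold for all noisy channels.
Finally, our row matrices are obtained by a random choice, and we have not
bounded the energy of the encoder. It would be useful to have explicit codes
that are optimal at both ends.

\appendix
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Proof of Lemma~\ref{lem:counts}}\label{app:counts}

Write $z=(y-\epsilon m)/\sqrt m$ and $z_i=(e_i-\epsilon m)/\sqrt m$. It is
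enough to find $\Delta$ whose integral with respect to $z$ is
$O(\sqrt{N\Lambda})$. Hoeffding's inequality gives
\begin{equation}\label{eq:tail}
\min\{P(e_1>y),P(e_1\le y)\}\le e^{-2z^2},
\end{equation}
and also $\Ex e^{z_i^2}\le3$.

Suppose first that $\Lambda\ge N$. By Markov's inequality,
$\sum_iz_i^2\le\Lambda+N\ln3\le3\Lambda$ except with probability
$e^{-\Lambda}$. We may then take $\Delta=\min(N,3\Lambda/z^2)$ for $z>0$,
and $\Delta=Ne^{-2z^2}$ for $z\le0$. The integral is $O(\sqrt{N\Lambda})$.

Now suppose that $\Lambda<N$. Generate the $e_i$ from independent uniform
variables $\xi_i$ on $[0,1]$, so that $e_i>y$ exactly when
$\xi_i<P(e_1>y)$. Put $\Gamma(x)=\#\{i:\xi_i<x\}-Nx$. Then $\Gamma(x)/(1-x)$
is a martingale in $x$. For each integer $d\ge0$ let
\[
x_d=2^{-2^d},\qquad\theta_d=2^{d-2}\sqrt{\Lambda/N},\qquad
s_d=\frac{\theta_d}{1-x_d}\le2\theta_d\le2^{d-1}.
\]
The moment generating function of the binomial distribution satisfies
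\[
\ln\Ex e^{\pm s_d\Gamma(x_d)}\le\tfrac12Nx_ds_d^2e^{s_d}
\le\frac\Lambda8\,4^d\bigl(\sqrt e/2\bigr)^{2^d}\le2\Lambda .
\]
Doob's maximal inequality therefore gives
\[
P\Bigl(\sup_{x\le x_d}|\Gamma(x)|>\frac{3\Lambda+d+2}{\theta_d}\Bigr)
\le2e^{-\Lambda-d-2}.
\]
By symmetry the same bound holds for the range $1-x\le x_d$. All these
probabilities sum to less than $e^{-\Lambda}$. Outside the exceptional
events,
\[
|\Gamma(x)|=O\bigl((d+1)2^{-d}\sqrt{N\Lambda}\bigr)
\quad\text{whenever }\min(x,1-x)\le x_d .
\]
For $x=P(e_1>y)$, inequality (\ref{eq:tail}) allows us to use the largest
$d$ with $2^d\le\max(1,2z^2)$. We may thus take
$\Delta=O\bigl(\sqrt{N\Lambda}\,\log(2+|z|)/(1+z^2)\bigr)$, which has the
required integral. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:circuit}}\label{app:circuit}

In this proof $\tO$ hides a power of $h$. All hidden exponents are absolute
constants that do not depend on $c_1$.

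We use standard layout facts \cite{Ullman,Leighton}. An $x\times x$ mesh of
trees fits in a square of side $O(x\log x)$. In $O(\log x)$ cycles it can
broadcast, add, or find the first nonzero entry along all rows or columns.
It therefore multiplies a stored binary matrix by a vector in $O(\log x)$
cycles, performs Gaussian elimination or matrix multiplication in
$x\log^{O(1)}x$ cycles, and can serve as a crossbar. A constant number of
layouts can be superimposed at the cost of a constant factor in side length.
Each module below is sequenced by counters of area $\lambda^{O(1)}\le m$,
whose signals are distributed by an H-tree of linear area.

\emph{Stores.} There is one store for each row, and the $N$ stores form a
square array. A store holds its row, its $r$ layers, the number $\ell(e_i)$
and a flag for goodness. These are $O(m)$ bits, kept in $O(\sqrt m)$ shift
registers of length $O(\sqrt m)$. A store also contains a mesh of trees for
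a binary matrix of order $\lceil\sqrt m/h\rceil$. As $\log m\le h$, the side
of a store is $O(\sqrt m)$.

\emph{Solvers.} A solver has one unit for each vertex $v$ of the row tree.
The unit is a mesh of trees of order $\tO(\sqrt{m_v})$ that holds
$\mathsf A_v$ and $\mathsf B_v$, and it is joined to its parent by
$\tO(\sqrt{m_v})$ wires. Lay out the four subtrees at depth two in a
$2\times2$ array, with the top three units and their wires in the gaps. The
side length satisfies $s(m)\le2s(\lceil m/4\rceil)+\tO(\sqrt m)$, so it is
$\tO(\sqrt m)$.

Let $\mathcal V_v$ be the affine space of states $s_v$ that are consistent
with the received symbols and the checks at and below $v$. In an upward
pass, unit $v$ receives offsets and bases for $\mathcal V_{v'}$ and
$\mathcal V_{v''}$, and computes them for $\mathcal V_v$ by elimination. It
also computes $e_v$ and the dimension of the kernel of $s_v$ on
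$\mathcal K_v$. This dimension is the sum of the two values from its
children and the nullity of $(\mathsf A_v,\mathsf B_v)$ on the direction
space of $\mathcal V_{v'}\times\mathcal V_{v''}$. The root can then decide
whether the row is good. If it is, the root finds an affine map from the
first $\ell(e_i)$ layers to the others. Once the root state of a good row is
known, a downward pass recovers the row by solving for $(s_{v'},s_{v''})$ at
each vertex. Units at the same depth work in parallel, so each pass takes
$\tO(\sqrt m)$ cycles.

Let the side of a solver be at most $h^{c_2}\sqrt m$. Divide the stores into
clusters of $h^{c_2}\times h^{c_2}$, which is possible by (\ref{eq:h}) and
(\ref{eq:sizes}) when $c_1$ is large. Give each cluster one solver, and a
bus of $O(\sqrt m)$ wires that passes through its stores. The whole array
still has side $O(\sqrt{Nm})=O(\sqrt b)$. A solver serves all the stores of
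its cluster, one at a time, in $\tO(\sqrt m)$ cycles.

\emph{Phases.} Running the solvers in every round would be too slow. We
group the rounds into phases of $\lceil\sqrt m/h^2\rceil$ rounds, which
gives $O(h^2)$ phases. Before each phase, the solvers visit all stores and
substitute the layers recovered so far. In each good store they leave the
affine map that expresses the layers of this phase with index above
$\ell(e_i)$ in terms of those with index at most $\ell(e_i)$.

The linear part of this map is empty unless layers of both kinds occur in
the phase. In that case each kind has at most
$(\lceil\sqrt m/h^2\rceil-1)h\le\sqrt m/h$ bits, so the matrix fits in the
store's mesh of trees. The constant part waits in a shift register in order
of use. During the phase, a store can therefore produce each required layer
in $\tO(1)$ cycles. All visits by the solvers, including a last one for the
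downward passes, take $\tO(\sqrt m)=\tO(\delta^{-1/2})$ cycles in total.

\emph{The column unit.} A column consists of the values of a polynomial
$\varphi$ at fixed points $\alpha_1,\ldots,\alpha_N$. Let $\Pi$ be the
product of $x-\alpha_i$ over the unknown positions. If there are no more
unknown positions than checks, then $\varphi\Pi$ has degree less than $N$
and is known at all $N$ points. We interpolate it and obtain the missing
values from
\[
\varphi(\alpha_i)=(\varphi\Pi)'(\alpha_i)/\Pi'(\alpha_i).
\]
The product, the interpolation and the multipoint evaluations reduce to
$O(\log N)$ stages of polynomial multiplication \cite[Ch.~10]{vzGG}. With
fast multiplication \cite{CantorKaltofen}, we get one Boolean circuit for
all columns, of size $N\lambda^{O(1)}$ and depth $\lambda^{O(1)}$, with
bounded fan-in and fan-out.

Distribute its gates evenly among $x=\lceil\sqrt b/\lambda^{c_3}\rceil$
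processors joined by a crossbar. Each processor gets
$t=\lceil N\lambda^{O(1)}/x\rceil$ gates. The connections into one level of
the Boolean circuit form a bipartite multigraph of degree $O(t)$ between
sending and receiving processors. By K\H{o}nig's theorem it splits into
$O(t)$ matchings, each of which the crossbar routes in $\lambda^{O(1)}$
cycles.

A processor, with its data and its fixed routing program, fits in a strip of
height $\lambda^{O(1)}$ and length $t\lambda^{O(1)}$. We stack these strips
beside the crossbar. Choose $c_3$ large enough to absorb the powers of
$\lambda$, and then $c_1$ large enough that $t\le x$. The latter is possible
because $b/N=m\ge\log^{c_1}B$. The unit then has side $O(\sqrt b)$. By
(\ref{eq:sizes}),
\[
N/\sqrt b=\sqrt{N/m}=\sqrt b/m=O(\sqrt\Lambda),
\]
so it decodes a column in $\tO(\sqrt\Lambda)$ cycles.

Place the column unit beside the array. Along each line of $O(\sqrt N)$
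stores run $\lceil\sqrt m\rceil$ serial links, each shared by
$O(1+\sqrt{N/m})$ stores. This changes the side of the array by a constant
factor, and each processor serves $\lambda^{O(1)}$ links. A column is thus
also gathered and returned in $\tO(\sqrt\Lambda)$ cycles.

\emph{Total time.} The layers contain $rh/\lambda=\tO(\delta^{-1/2})$
columns, so the $r$ rounds and the work of the solvers take
$\tO(\sqrt{\Lambda/\delta})$ cycles. The final columns are needed only if
$\rho_*>0$. There are $\tO(1/\delta)$ of them, and they take
$\tO(\sqrt\Lambda/\delta)=\tO(\sqrt B)$ cycles. Every operation is allotted
its worst-case time, so the schedule does not depend on the data.
\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Shannon}
C.~E. Shannon, ``A mathematical theory of communication,'' \emph{Bell Syst.
Tech. J.}, vol.~27, pp. 379--423 and 623--656, 1948.

\bibitem{ElGamal}
A.~El~Gamal, J.~Greene, and K.~Pang, ``VLSI complexity of coding,'' in
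\emph{MIT Conf. Advanced Research in VLSI}, 1984.

\bibitem{GGS}
P.~Grover, A.~Goldsmith, and A.~Sahai, ``Fundamental limits on the power
consumption of encoding and decoding,'' in \emph{Proc. IEEE Int. Symp. Inf.
Theory}, 2012, pp. 2716--2720.

\bibitem{Thompson}
C.~D. Thompson, ``A complexity theory for VLSI,'' Ph.D. thesis,
Carnegie-Mellon University, 1980.

\bibitem{Friction}
P.~Grover, ``\,`Information-friction' and its implications on minimum energy
required for communication,'' arXiv:1401.1059, 2014.

\bibitem{BK}
C.~Blake and F.~R. Kschischang, ``Energy consumption of VLSI decoders,''
arXiv:1412.4130, 2014.

\bibitem{BK2}
C.~G. Blake and F.~R. Kschischang, ``Energy, latency, and reliability
tradeoffs in coding circuits,'' arXiv:1602.04026, 2016.

\bibitem{Blake}
C.~Blake, ``Energy-time optimal decoding using expander-graph LDPC codes and
mesh network architecture,'' arXiv:2611.07336, 2026.

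\bibitem{SahaiGrover}
A.~Sahai and P.~Grover, ``The price of certainty: `waterslide curves' and
the gap to capacity,'' arXiv:0801.0352, 2008.

\bibitem{BKLDPC}
C.~Blake and F.~R. Kschischang, ``On the energy complexity of LDPC decoder
circuits,'' arXiv:1502.07999, 2015.

\bibitem{Gallager}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley,
1968.

\bibitem{PPV}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the
finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5,
pp. 2307--2359, 2010.

\bibitem{Sahai}
A.~Sahai, ``Why block length and delay behave differently if feedback is
present,'' arXiv:cs/0610138, 2006.

\bibitem{Rent}
B.~S. Landman and R.~L. Russo, ``On a pin versus block relationship for
partitions of logic graphs,'' \emph{IEEE Trans. Comput.}, vol. C-20, no.~12,
pp. 1469--1479, 1971.

\bibitem{BlokhZyablov}
E.~L. Blokh and V.~V. Zyablov, ``Coding of generalized concatenated codes,''
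\emph{Probl. Peredachi Inf.}, vol.~10, no.~3, pp. 45--50, 1974.

\bibitem{Alipour}
M.~Alipour, O.~Etesami, G.~Maatouk, and A.~Shokrollahi, ``Irregular product
codes,'' arXiv:1206.2276, 2012.

\bibitem{Zeineddine}
H.~Zeineddine and M.~M. Mansour, ``Inter-frame coding for broadcast
communication,'' arXiv:1511.02989, 2015.

\bibitem{Forney}
G.~D. Forney, Jr., ``Codes on graphs: normal realizations,'' \emph{IEEE
Trans. Inf. Theory}, vol.~47, no.~2, pp. 520--548, 2001.

\bibitem{George}
A.~George, ``Nested dissection of a regular finite element mesh,''
\emph{SIAM J. Numer. Anal.}, vol.~10, no.~2, pp. 345--363, 1973.

\bibitem{Ullman}
J.~D. Ullman, \emph{Computational Aspects of VLSI}. Computer Science Press,
1984.

\bibitem{Leighton}
F.~T. Leighton, \emph{Introduction to Parallel Algorithms and Architectures:
Arrays, Trees, Hypercubes}. Morgan Kaufmann, 1992.

\bibitem{vzGG}
J.~von~zur Gathen and J.~Gerhard, \emph{Modern Computer Algebra}, 3rd~ed.
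Cambridge University Press, 2013.

\bibitem{CantorKaltofen}
D.~G. Cantor and E.~Kaltofen, ``On fast multiplication of polynomials over
arbitrary algebras,'' \emph{Acta Informatica}, vol.~28, pp. 693--701, 1991.

\end{thebibliography}

\end{document}
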